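\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\bA}{\mathbb A}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\cW}{\mathcal W}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\cha}{\operatorname{char}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ls}[1]{(\!(#1)\!)}
\newcommand{\ps}[1]{[\![#1]\!]}

\title[Decompositions of the diagonal via tori]{Decompositions of the
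diagonal in products of projective spaces: a short proof via tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Liang and Xu showed that, in every characteristic, very general complete
intersections of small multidegree in products of projective spaces have no
decomposition of the diagonal. We give a short proof of their three main
theorems, with a slightly better bound in the third. One explicit equation
treats the multidegrees $(3,2)$ and $(2,\ldots,2)$. Another treats quartics
in all dimensions at least two and all characteristics.
\end{abstract}
\maketitle

\section{Introduction}

For a smooth projective geometrically integral variety $X$ over a field $k$,
one has
$$
\text{rational}\Longrightarrow\text{stably rational}\Longrightarrow
\text{retract rational}\Longrightarrow\text{decomposition of the diagonal}.
$$
The last property asks that the diagonal be rationally equivalent to
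$z\times X+\Gamma$, with $z$ a zero-cycle and $\Gamma$ not dominating the
second factor. It holds if and only if the degree identifies $\CH_0(X_L)$
with $\ZZ$ for all fields $L\supset k$ \cite[Section~1]{CTP}.

We consider complete intersections $X\subset\prod_j\PP^{N_j}_k$ of $c$
hypersurfaces. The multidegree $(d_{ij})_j$ of the $i$th hypersurface is the
$i$th \emph{row} of $X$. A row is \emph{ample} if its entries are positive.

\begin{definition}
As in \cite[Definition~1.2]{LX}, we call $X$ \emph{very general} if, once one
coefficient of each equation is scaled to $1$, the remaining coefficients
together are algebraically independent over the prime field.
\end{definition}

All complete intersections below are understood to be smooth, geometrically
integral and of positive dimension. For a very general one with ample rows,
smoothness is automatic by Bertini's theorem.

The specialization method of Voisin \cite{Voisin} and
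Colliot-Th\'el\`ene--Pirutka \cite{CTP} excludes a decomposition of the
diagonal by means of a single degenerate fiber. For hypersurfaces it gave
Totaro's linear degree bound \cite{Totaro} and Schreieder's logarithmic bound
\cite{SchSmall,SchTorsion}. Lange and Schreieder \cite{LS} adapted it to
nonproper families, and this version was applied to products of projective
spaces in \cite{LZ,FL}. Outside characteristic two, Hotchkiss
\cite{Hotchkiss} reached degree five in all dimensions, and B\"ohning, Graf
von Bothmer, Pirutka and Zhang \cite{BBPZ} reached degree four. Liang and Xu
\cite{LX} then treated products and all characteristics.

We reprove all the results stated in the introduction of \cite{LX}. The field
$k$ has arbitrary characteristic. We begin with factors of equal dimension.

\begin{theorem}[{\cite[Theorem~1.4]{LX}}]\label{thm:cubic}
For $r\geq2$, consider a very general complete intersection
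$X\subset(\PP^N_k)^r$ with ample rows, one of which dominates a permutation
of $(3,2,\ldots,2)$. Then $X_{\bar k}$ has no decomposition of the diagonal.
\end{theorem}

This includes hypersurfaces of bidegree $(d,e)$ with $d,e\geq2$ and
$d+e\geq5$ \cite[Corollary~1.5]{LX}.

\begin{theorem}[{\cite[Theorem~1.6]{LX}}]\label{thm:quadratic}
For $r\geq3$, the conclusion of Theorem~\ref{thm:cubic} holds as soon as one
of the ample rows dominates $(2,\ldots,2)$.
\end{theorem}

\begin{corollary}[{\cite[Corollary~1.7]{LX}}]\label{cor:rational}
Let $r\geq3$. Over $\bar k$, a very general ample hypersurface in
$(\PP^N_k)^r$ is rational if one of its degrees is $1$. Otherwise it has no
decomposition of the diagonal and is not stably rational.
\end{corollary}

For unequal factors, let $Q=\prod_{j=1}^r\PP^{a_j}_k$ with $r,a_j\geq1$, and
let $R$ be a product of projective spaces, possibly a point. Put
$a=\sum a_j$, and split $[a]=\{1,\ldots,a\}$ into blocks $A_j$ of sizes
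$a_j$. Given integers $e_j\geq a_j+1$, put
$$
D=\max_{\substack{J\subset[a]\\|J|=\min(a,3)}}
\#\Bigl\{w\in\{0,1,2\}^J\times\{0,1\}^{[a]\setminus J}:
\sum_{i\in A_j}w_i\leq e_j\text{ for all }j\Bigr\}.
$$

\begin{theorem}[{cf.\ \cite[Theorem~1.8]{LX}}]\label{thm:uniform}
Consider a very general complete intersection $X\subset Q\times R$. Assume
that one row dominates $(e_1,\ldots,e_r;d,\ldots,d)$, where $e_j\geq a_j+1$
and $d\geq3$, and that the other rows are positive on each factor of $R$.
Put $g=1$ if one of the other rows is at least $2$ on each factor of $R$, and
$g=0$ otherwise. Then $X_{\bar k}$ has no decomposition of the diagonal in
each of the following cases, where $B=\dim X-a+1$:
\begin{enumerate}
\item $d\geq4$;
\item $B\leq2^{a+1+g}+g$;
\item $B\leq D+1$ and $\cha k\neq3$.
\end{enumerate}
\end{theorem}

The statement in \cite{LX} is the same, except that (2) assumes
$\cha k\ne2$, and (3) has $D$ in place of $D+1$ when $a\geq3$.

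\begin{corollary}[{\cite[Corollaries~1.9 and~1.10]{LX}}]\label{cor:quartic}
In any product of projective spaces, consider a very general complete
intersection $X$ with ample rows, one of which dominates $(4,\ldots,4)$.
Then $X_{\bar k}$ has no decomposition of the diagonal. This applies to very
general hypersurfaces of degree at least four in $\PP^{n+1}_k$, for all
$n\geq1$.
\end{corollary}

The model for the proof is the hypersurface
\begin{equation}\label{eq:model}
\eps\Bigl(\bigl(\textstyle\sum_i(x_i+x_i^{-1})\bigr)^2
+\sum_ix_iy_i^2\Bigr)=y_1
\qquad\text{in }\Gm^s\times\bA^s .
\end{equation}
Over the reals, for small $\eps>0$, its locus with all $x_i>0$ is nonempty
and compact. Counting points of this locus modulo two detects a nonzero
zero-cycle, as in \cite{CTI}. Over other fields, the nonvanishing of the
Milnor symbol $\{x_1,\ldots,x_s\}$ replaces positivity, and the same
inequalities apply. To lower the degree, we make $x_i^{-1}$ a new coordinate
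$x_i'$ and put $y_i=(x_ix_i'-1)/t$. The left side of \eqref{eq:model} then
has bidegree $(3,2)$ in $(x,x')$, whatever $s$ is, and \eqref{eq:model} is
recovered at $t=0$.

Several ingredients come from earlier work, although we prove what we use.
Evaluating a symbol on an affine hypersurface of the shape ``norm form $=$
monomial $\times$ variable'' is the method of
\cite[Corollary~3.21 and Theorem~3.27]{LX}, which builds on
\cite{SchTorsion,LS}. Lemma~\ref{lem:values} is a variant of
\cite[Lemma~3.12]{Hotchkiss} and \cite[Lemma~3.23]{LX}. Rescaling the normal
directions of a toric variety with unequal weights, and writing a term
$\mu y^2$ as a product of two quadrics, are the ideas of
\cite[Section~4]{BBPZ}, where the toric variety is a Segre variety. The
equation for Theorem~\ref{thm:uniform}(2) is essentially
\cite[Construction~3.30]{LX}.

The simplification has two sources. First, the equations in
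Propositions~\ref{prop:quartic} and~\ref{prop:equal} use tori cut out by a
chain of binomials. They are uniform in the dimension, so they need neither
the combinatorics of Segre embeddings and colorings nor any sporadic
low-dimensional examples. Second, we test symbols on leading terms instead of
over henselizations. This makes characteristic two the same as every other
characteristic. We use no alterations, Galois cohomology or subform theorem,
and we never have to prove that a special fiber is integral.

Section~\ref{sec:specialization} treats specialization, and
Section~\ref{sec:reference} proves the criterion for a nonzero zero-cycle.
The equations are given in Sections~\ref{sec:quartic} and~\ref{sec:bounds}.
Section~\ref{sec:proofs} deduces the statements above.

\section{Zero-cycles and specialization}\label{sec:specialization}

Since $X_{\bar k}$ is again very general, we assume from now on that $k$ is
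algebraically closed.

Let $K$ be an algebraically closed field and $L\supset K$ a field. Every
finite extension of $K\ls t$ has the form $K\ls\pi$, and
$L\ls t\otimes_{K\ls t}K\ls\pi=L\ls\pi$. Hence
$$
L\langle t\rangle:=L\ls t\otimes_{K\ls t}\overline{K\ls t}
$$
is a field containing $\overline{K\ls t}$. It is the directed union of the
fields $L\ls\pi$.

\begin{definition}
A \emph{reference scheme} of dimension $n$ is an affine $K$-scheme $V$ of
finite type and pure dimension $n$ which has, over some field $L\supset K$, a
smooth point $z\in V(L)$ with $[z]\neq0$ in $\CH_0(V_L)$.
\end{definition}

\begin{definition}
Let $F_1,\ldots,F_{c'}$ be polynomials over $K\ls t$ in $n+c'$ variables.
\begin{enumerate}
\item They \emph{degenerate} to $V$ if there is an open immersion
$\iota:\Gm^s\times\bA^{n+c'-s}\to\bA^{n+c'}$ over $K\ls t$ such that the
$\iota^*F_i$ have coefficients in $K\ps t$ and their reductions modulo $t$
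define a scheme isomorphic to $V$.
\item Let $X\subset\prod_j\PP^{N_j}$ be a complete intersection of dimension
$n$ and codimension $c\geq c'$. They \emph{fit} $X$ if the variables can be
identified with distinct coordinates of the chart $\prod_j\bA^{N_j}$, and the
rows reordered, with the following result. Each $F_i$ has degree at most
$d_{ij}$ in the $j$th factor, and the last $c-c'$ rows are positive on every
factor with an unused coordinate.
\end{enumerate}
\end{definition}

The next statement is a form of the specialization argument of
\cite[Lemma~3.8]{LS}.

\begin{theorem}\label{thm:transfer}
Let $X$ be a very general complete intersection of dimension $n$ over $k$,
and let $K\supset k$ be algebraically closed. If a system of polynomials fits
$X$ and degenerates to a reference scheme $V$ of dimension $n$, then $X$ has
no decomposition of the diagonal.
\end{theorem}

\begin{proof}
Taking the $c-c'$ unused coordinates as further equations, we may assume
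$c'=c$. Let $G_i$ be a polynomial involving all monomials allowed by the
$i$th row. Choose the coefficients of the $G_i$ in the uncountable field
$K\ls t$, algebraically independent over the subfield generated by $t$ and
the coefficients of the $F_i$. Replace $F_i$ by $F_i+t^MG_i$. For $M\gg0$,
this does not change $\iota^*F_i$ modulo $t$.

The coefficients of the $F_i$ are now algebraically independent over the
prime field. Let $X'$ be the scheme over $\overline{K\ls t}$ defined by their
homogenizations. Send the normalized coefficients of $X$ to those of $X'$.
This extends to an embedding $k\to\overline{K\ls t}$, because the
transcendence degree of the target is infinite and at least that of $k$. Thus
$X'$ is a base change of $X$.

Let $\mathcal V$ be the affine $K\ps t$-scheme defined by the $\iota^*F_i$.
Its geometric generic fiber $U$ is an affine open subscheme of $X'$, so it
misses a closed point $o\in X'$. Choose a smooth point $z\in V(L)$ with
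$[z]\ne0$. The $c$ equations have Jacobian of rank $c$ at $z$, so Hensel's
lemma lifts $z$ to $\tilde z\in\mathcal V(L\ps t)$.

Suppose that $X$, and hence $X'$, has a decomposition of the diagonal. Then
$[\tilde z]=[o]$ on $X'_{L\langle t\rangle}$, so $[\tilde z]=0$ on
$U_{L\langle t\rangle}$. This relation already holds on
$\mathcal V_{L\ls\pi}$ for some $\pi$. There is a specialization homomorphism
$\CH_0(\mathcal V_{L\ls\pi})\to\CH_0(V_L)$, which sends a point to the special
fiber of its closure and requires no properness \cite[Section~20.3]{Fulton}.
It gives $[z]=0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:adjunction}
If $\sum_id_{ij}>N_j$ for all $j$, then $X$ has no decomposition of the
diagonal.
\end{lemma}

\begin{proof}
By adjunction, $\omega_X$ has a nonzero section. In any characteristic, a
smooth projective variety with a decomposition of the diagonal has no nonzero
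regular forms of positive degree \cite[Lemma~2.2]{Totaro}.
\end{proof}

\section{Reference schemes}\label{sec:reference}

Fix $m\in\{2,3\}$, possibly equal to $\cha k$. Only
Theorem~\ref{thm:uniform}(3) needs $m=3$. For a field $E\supset k$ and
$x\in(E^\times)^s$, write $\{x\}=\{x_1,\ldots,x_s\}\in K^M_s(E)/m$. For
$I\subset[s]$, write $x_I=\prod_{i\in I}x_i$.

We use three standard properties of Milnor $K$-theory
\cite[Sections~1--2]{Rost}. Finite field extensions have transitive norm maps
$\Nm$ satisfying the projection formula. A discrete valuation $v$ has a
residue map with $\partial_v\{\varphi,x\}=v(\varphi)\{\bar x\}$ when the
$x_i$ are units. Finally, Weil reciprocity says that
$\sum_v\Nm_{\kappa(v)/L}\circ\partial_v=0$, where $v$ runs over the places of
a function field in one variable over a field $L$.

\subsection{Splitting forms}

\begin{definition}
A \emph{splitting form} with parameters $x_1,\ldots,x_s$ and \emph{weights}
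$w_1,\ldots,w_l\in\ZZ^s$ is a polynomial
$\Phi(x;Y)\in k[x^{\pm1}][Y_1,\ldots,Y_l]$ with two properties.
\begin{enumerate}
\item Its monomials have the shape
$x^{(w_{i_1}+\cdots+w_{i_m})/m}\,Y_{i_1}\cdots Y_{i_m}$.
\item For every field $E\supset k$ and $x\in(E^\times)^s$ with $\{x\}\neq0$,
the form $\Phi(x;\cdot)$ is anisotropic, that is, has no zero in
$E^l\setminus\{0\}$.
\end{enumerate}
\end{definition}

Deleting some of the variables $Y_i$ preserves both properties. The next
lemma is a version of \cite[Proposition~1.9]{KM}.

\begin{lemma}\label{lem:suspension}
If $\Phi$ is a splitting form and $0<e<m$, then
$\Phi(x;Y)-x_{s+1}^e\Phi(x;Y')$ is a splitting form with weights $(w_i,0)$
and $(w_i,e)$.
\end{lemma}

\begin{proof}
Only anisotropy needs proof. Put $b=x_{s+1}^e$. Suppose that
$\{x,x_{s+1}\}\ne0$ and $\Phi(Y)=b\Phi(Y')$ with $(Y,Y')\neq0$. Then
$\{x,b\}\neq0$, so $\Phi$ is anisotropic and $b$ is not an $m$th power. Hence
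$Y$ and $Y'$ are linearly independent. The polynomial $\Phi(Y-\theta Y')$ in
$\theta$ has degree $m\leq3$ and no root in $E$, so it defines a field
$E'=E(\theta)$. The norm of $\theta$ is $\Phi(Y)/\Phi(Y')=b$. Since $\Phi$ is
isotropic over $E'$, the symbol $\{x\}$ vanishes there. Thus
$\{x,b\}=\Nm_{E'/E}\{x,\theta\}=0$, a contradiction.
\end{proof}

Start from $Y^m$ with $s=0$, and absorb the signs into the variables. We find
that the Fermat--Pfister form $\sum_{I\subset[s]}x_IY_I^m$ of
\cite{SchTorsion} is a splitting form. For $m=2$, deleting and rescaling
variables shows the same for $\sum_i\mu_iY_i^2$, whenever the $\mu_i$ are
Laurent monomials in $x$ which are distinct modulo squares.

\subsection{A valuation criterion}

Let $E\supset k$ carry a discrete valuation $v$, trivial on $k$, with residue
field $\kappa$ and a chosen uniformizer $\pi$. Write $|b|=2^{-v(b)}$. The
\emph{leading term} of $b\in E^\times$ is
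$$
b^*=\overline{b\pi^{-v(b)}}\;T^{v(b)}\in\kappa(T)^\times ,
$$
where $T$ is a variable. We call $x\in(E^\times)^s$ \emph{essential} if
$\{x_1^*,\ldots,x_s^*\}\neq0$ in $K_s^M(\kappa(T))/m$.

\begin{lemma}\label{lem:values}
\leavevmode
\begin{enumerate}
\item If $x$ is not essential, then $\partial_v\{\varphi,x\}=0$ for all
$\varphi\in E^\times$.
\item If $x$ is essential, then $|\Phi(x;Y)|=\max_i|x^{w_i}Y_i^m|$ for every
splitting form $\Phi$ and all $Y\in E^l$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Expand a symbol into symbols whose entries are $\pi$ or units, and use
$\{\pi,\pi\}=\{\pi,-1\}$. This computes its residue from the leading terms of
its entries. Thus $\partial_v\{\varphi,x\}$ equals the residue of
$\{\varphi^*,x^*\}=0$ at $T=0$.

(2) Assume $Y\neq0$, and let $e=\min_iv(x^{w_i}Y_i^m)$. Put $Z_i=Y_i^*$ if
$i$ attains this minimum, and $Z_i=0$ otherwise. The valuation of a monomial
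of $\Phi$ is the average of $v(x^{w_i}Y_i^m)$ over its $m$ indices. It is
therefore at least $e$, with equality exactly when all its indices attain the
minimum. Consequently
$$
\overline{\pi^{-e}\Phi(x;Y)}\;T^e=\Phi(x^*;Z).
$$
The right side is nonzero because $\{x^*\}\ne0$ and $Z\neq0$.
\end{proof}

In particular, at an essential $x$ we have
\begin{align}
\Bigl|\sum_i\mu_iY_i^2\Bigr|&=\max_i|\mu_iY_i^2|
&&\text{if $m=2$ and the $\mu_i$ are distinct modulo squares},
\label{eq:squares}\\
\Bigl|1\pm\sum_{i\in A}x_i\Bigr|&=\max\bigl(1,\max_{i\in A}|x_i|\bigr)
&&\text{for $\varnothing\ne A\subset[s]$}.\label{eq:linear}
\end{align}

From now on, $K=\overline{k\ls\eps}$.

\begin{theorem}\label{thm:criterion}
Let $f\in k[x_1^{\pm1},\ldots,x_s^{\pm1},y_1,\ldots,y_l]$, let
$\lambda,\mu_1,\ldots,\mu_l$ be Laurent monomials in $x$, and fix an index
$\nu$. Assume that, for every valued field $E$ as above, every essential $x$
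and every $y\in E^l$,
\begin{enumerate}
\item[(i)] $|f|\geq|\mu_iy_i^m|$ for all $i$;
\item[(ii)] $|f|^{m-1}>|\lambda^m/\mu_\nu|$ unless all $x_i$ are units.
\end{enumerate}
Then $V=\{\eps f=\lambda y_\nu\}\subset(\Gm^s\times\bA^l)_K$ is a reference
scheme of dimension $s+l-1$.
\end{theorem}

\begin{proof}
\emph{Step 1: essential points do not escape.} Let $(x,y)\in V(E)$, where $v$
is trivial on $K$ and $x$ is essential. The equation and (i) give
$$
|f|^m=|\lambda^my_\nu^m|\leq|\lambda^m/\mu_\nu|\,|f|,
\qquad\text{so}\qquad |f|^{m-1}\leq|\lambda^m/\mu_\nu| .
$$
By (ii), all $x_i$ are units. Then $|f|\leq1$, and (i) makes all $y_i$
integral.

\emph{Step 2: evaluation.} For a field $L\supset K$ and a closed point
$p\in V_L$, put
$$
\ev(p)=\Nm_{\kappa(p)/L}\{x(p)\}\in K_s^M(L)/m .
$$
Let $C\subset V_L$ be a closed integral curve and $\varphi\in L(C)^\times$.
The closed points of its normalization $\widetilde C$ are the places of
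$L(C)/L$ at which all $x_i$ are units and all $y_i$ are integral. The
projection formula gives
$$
\ev(\operatorname{div}\varphi)
=\sum_{v\in\widetilde C}\Nm_{\kappa(v)/L}\,\partial_v\{\varphi,x\}.
$$
At every other place, $x$ is not essential by Step~1, so the residue vanishes
by Lemma~\ref{lem:values}(1). By Weil reciprocity the sum is zero. Hence
$\ev$ is defined on $\CH_0(V_L)$.

\emph{Step 3: a point with nonzero value.} Take the $x_i$ to be independent
variables, and put $y_i=0$ for $i\neq\nu$. Modulo $\eps$, the equation has
the simple root $y_\nu=0$, which lifts to $k(x)\ps\eps$. We obtain a smooth
point $z$ of $V$ over $L=k(x)\langle\eps\rangle\supset K$, with
$\ev(z)=\{x\}$. Over each $k(x)\ls\pi$, the iterated residue of
$\{\pi,x_1,\ldots,x_s\}$ is $1\in\ZZ/m$. So $\{x\}$ is nonzero over each of
these fields, and over their union $L$. Thus $[z]\neq0$.
\end{proof}

\section{Quartic hypersurfaces in every characteristic}\label{sec:quartic}

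We use the torus $x_ip_i=u$, $q_i=x_ix_{i+1}$. Each of these relations after
the first has a second quadratic expression modulo the preceding one. We
multiply the two expressions.

\begin{proposition}\label{prop:quartic}
For every $n\geq2$, there is a polynomial $F$ of degree four in $n+1$
variables which degenerates to a reference scheme of dimension $n$. After two
of the variables are set aside, $F$ has degree at most $b+1$ in any set of
$b$ of the others.
\end{proposition}

\begin{proof}
Write $n+1=3h+\rho$ with $h\geq1$ and $0\leq\rho\leq2$. The variables are
$$
u,\qquad x_1,\ldots,x_h,\qquad p_1,\ldots,p_h,\qquad q_1,\ldots,q_{h-1},
$$
together with the first $\rho$ of $y_{2h},y_{2h+1}$. Terms involving an
absent variable are omitted. Put
$$
y_{2i-1}=\frac{x_ip_i-u}{t^{2h-2i+1}}\quad(1\leq i\leq h),\qquad
y_{2i}=\frac{q_i-x_ix_{i+1}}{t^{2h-2i}}\quad(1\leq i<h).
$$
Put $y_1'=y_1$, $y_{2h}'=p_hy_{2h}$, $y'_{2h+1}=x_hy_{2h+1}$ and, for
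$1\leq i<h$,
\begin{equation}\label{eq:syzygy}
\begin{aligned}
y_{2i}'&=\frac{p_iq_i-ux_{i+1}}{t^{2h-2i}}
 =p_iy_{2i}+t\,x_{i+1}y_{2i-1},\\
y_{2i+1}'&=\frac{p_{i+1}q_i-ux_i}{t^{2h-2i-1}}
 =x_iy_{2i+1}+t\,p_{i+1}y_{2i}.
\end{aligned}
\end{equation}
The polynomial is
$$
F=\eps\Bigl(u\bigl(1+u+\textstyle\sum_i(x_i+p_i)\bigr)^2
+\sum_jy_jy_j'\Bigr)-uy_1 .
$$

\emph{Degrees.} Each $y_j$ and $y_j'$ is a combination of squarefree
monomials of degree at most two in the original variables. Apart from the
products $y_jy'_j$, the terms of $F$ have degree at most three, and at most
two in the variables other than $u$. So $F$ is a quartic, of degree at most
two in each variable other than $u$. It can have degree four in a pair of
variables only if their product occurs in both $y_j$ and $y_j'$ for some $j$.
This happens only for $x_1p_1$. It therefore suffices to set aside $u$ and
$x_1$.

\emph{Degeneration.} Solving for $p_i$ and $q_i$ shows that $(u,x;y)$
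identifies the open set $ux_1\cdots x_h\neq0$ with
$\Gm^{h+1}\times\bA^{2h-1+\rho}$. In these coordinates, $p_i$ has
coefficients in $k[t]$ and reduces to $u/x_i$. By \eqref{eq:syzygy}, $F$
reduces to $\eps f-uy_1$, where
$$
f=uP^2+y_1^2+\sum_{i=1}^h\Bigl(\frac u{x_i}\,y_{2i}^2+x_iy_{2i+1}^2\Bigr),
\qquad P=1+u+\sum_{i=1}^h\Bigl(x_i+\frac u{x_i}\Bigr).
$$

We apply Theorem~\ref{thm:criterion} with $m=2$, parameters $(u,x)$,
$\lambda=u$ and $\nu=1$. The monomials $1,u,x_i,u/x_i$ are distinct modulo
squares. At an essential point, \eqref{eq:squares} thus gives (i) and
$|f|\geq|u||P|^2$. It also shows that $|P|$ is the largest absolute value of
a term of $P$. These terms come in pairs with product $u$, so $|P|^2\geq|u|$.
Equality forces all the terms to have the same absolute value, which is then
$1$. Hence $|f|>|u|^2$ unless $u$ and all $x_i$ are units. This is (ii).
\end{proof}

\section{Coordinate bounds}\label{sec:bounds}

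\subsection{Factors of equal dimension}

\begin{proposition}\label{prop:equal}
Let $r\geq2$ and $n+1\geq2r$. Divide $z_1,\ldots,z_{n+1}$ into groups
$1,\ldots,r$ according to the index modulo $r$. There is a polynomial which
degenerates to a reference scheme of dimension $n$ and has multidegree at
most $(2,3)$ if $r=2$, and at most $(2,\ldots,2)$ if $r\geq3$.
\end{proposition}

\begin{proof}
Let $s=\lfloor(n+1)/2\rfloor\geq r$. Put $x_i=z_{2i-1}$ and
$y_i=(z_{2i-1}z_{2i}-1)/t$ for $1\le i\leq s$. If $n+1$ is odd, put
$y_{s+1}=z_{2s+1}$; otherwise omit $y_{s+1}$. Define
$$
F=\eps\Bigl((z_1+\cdots+z_{2s})^2+\sum_ic_iy_i^2\Bigr)-y_2,
$$
where
$$
(c_1,\ldots,c_{s+1})=
\begin{cases}
(z_2,z_4,\ldots,z_{2s},\;z_rz_{2r}),&r=2,\\
(z_rz_{2r},\;z_2,z_4,\ldots,z_{2s}),&r\geq3.
\end{cases}
$$

\emph{Degrees.} Each $y_i$ has degree at most one in each group. For $r=2$,
the terms $z_{2i}y_i^2$ have bidegree $(2,3)$, and $z_2z_4y_{s+1}^2$ has
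bidegree $(2,2)$. For $r\geq3$, three consecutive variables lie in different
groups, and $z_r,z_{2r}$ lie in neither group $1$ nor group $2$. So $c_i$ has
degree at most two and avoids the groups occurring in $y_i$.

\emph{Degeneration.} The functions $(x;y)$ identify the open set
$x_1\cdots x_s\ne0$ with $\Gm^s\times\bA^{n+1-s}$, and
$z_{2i}=(1+ty_i)/x_i$. So $F$ reduces to $\eps f-y_2$, where
$$
f=P^2+\sum_i\mu_iy_i^2,\qquad P=\sum_{i=1}^s(x_i+x_i^{-1}).
$$
The $\mu_i$ are distinct members of the list
$x_1^{-1},\ldots,x_s^{-1},\,x_{\lceil r/2\rceil}^{\pm1}x_r^{-1}$, in which
the sign depends on the parity of $r$. Together with $1$, they are distinct
modulo squares.

We apply Theorem~\ref{thm:criterion} with $m=2$, $\lambda=1$ and $\nu=2$. At
an essential point, \eqref{eq:squares} gives (i) and $|f|\geq|P|^2$. If some
$x_i$ is not a unit, then $M=\max_i|x_i^{\pm1}|>1$. The terms of $P$ of
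absolute value $M$ have different indices $i$, so $|P|=M$ by
\eqref{eq:squares}. Since $\mu_2^{-1}$ is $x_1$ or $x_2$, we get
$|f|\geq M^2>M\geq|\mu_2^{-1}|$. This is (ii).
\end{proof}

\subsection{Cubic rows}

This subsection is needed only for parts (2) and (3) of
Theorem~\ref{thm:uniform}, whose notation we keep. The variables $x_i$ with
$i\in A_j$ form the $j$th group. All other variables are called \emph{last
variables}. For a block $A$, put $\ell_A=1+\sum_{i\in A}x_i$. At an essential
point, \eqref{eq:linear} gives
$$
|\ell_A|=M_A:=\max\bigl(1,\max_{i\in A}|x_i|\bigr).
$$
The equations below do not involve $t$, and $\iota$ is the inclusion.

\begin{proposition}\label{prop:binary}
Let $g\in\{0,1\}$ and $3\leq B\leq2^{a+1+g}+g$. There is a system of $1+g$
polynomials, with $B+g$ last variables, which degenerates to a reference
scheme of dimension $a+B-1$. The first has multidegree at most
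$(a_1+1,\ldots,a_r+1;3)$. The second, if present, has multidegree
$(0,\ldots,0;2)$.
\end{proposition}

\begin{proof}
Let $s=a+1+g$. Extend the partition of $[a]$ to $[s]$ by blocks of size one.
Let $S$ consist of one element from each block of even size, and put
$P=\prod_A\ell_A^{\lceil|A|/2\rceil}$. With variables $y_I$ for
$\varnothing\neq I\subset[s]$, define
$f=f_0+\sum_{I\neq\varnothing,S}x_Iy_I^2$. Here $f_0=P^2$ if $S=\varnothing$,
and otherwise
$$
f_0=(P-x_Sy_S)^2+x_S(P+y_S)^2=(1+x_S)(P^2+x_Sy_S^2).
$$

We apply Theorem~\ref{thm:criterion} with $m=2$, $\mu_I=x_I$, $\nu=[s]$ and
$\lambda=x_{[s]}$. At an essential point, \eqref{eq:squares} and the first
expression for $f_0$ give $|f|\geq|f_0|$ and $|f|\geq|x_Iy_I^2|$ for
$I\neq\varnothing,S$. Now apply \eqref{eq:squares} to both factors of the
second expression. This completes (i) and shows that
$$
|f|\geq\max(1,|x_S|)\prod_AM_A^{2\lceil|A|/2\rceil}
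\geq\prod_AM_A^{|A|}\geq|x_{[s]}| ,
$$
which also holds for $S=\varnothing$. Suppose that equality holds throughout.
Then $|x_i|=M_A$ whenever $i\in A$, every odd block has $M_A=1$, and
$|x_S|\leq1$. As $|x_S|$ is the product of the $M_A$ over the even blocks,
all $x_i$ are units. This proves (ii).

Keep $B-1-g$ of the $2^s-1$ variables $y_I$, including $y_{[s]}$, and set the
others to zero. Conditions (i) and (ii) persist, so
$F=\eps f-x_{[s]}y_{[s]}$ defines a reference scheme of dimension $a+B-1$.
Its degree in the $j$th group is at most $a_j+1$. If $g=0$, then $P$ and the
$x_I$ have degree at most one in the last variables, and $x_S$ has degree
zero. So $F$ has last degree at most three. If $g=1$, the same is true after
we replace $x_{s-1}x_s$ by a new last variable $z$ in $P$ and in every $x_I$.
We then add the equation $z-x_{s-1}x_s=0$, which recovers the same scheme.
\end{proof}

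The last construction uses the classical cubic norms; compare
\cite[Examples~1.5--1.7]{KM}.

\begin{lemma}\label{lem:norms}
If $m=3\neq\cha k$ and $s\leq3$, there is a splitting form $N_s$ with weight
set $\{0,1,2\}^s$.
\end{lemma}

\begin{proof}
Let $N_0=Y^3$, and let $N_1$ be the norm of $E[\alpha]/(\alpha^3-x_1)$. Let
$N_2$ be the reduced norm of the algebra given by $\alpha^3=x_1$,
$\beta^3=x_2$ and $\alpha\beta=\zeta\beta\alpha$, where $\zeta$ is a
primitive cube root of unity. On triples of elements of this algebra, let
$$
N_3(Z_0,Z_1,Z_2)=N_2(Z_0)+x_3N_2(Z_1)+x_3^2N_2(Z_2)
-x_3\operatorname{Trd}(Z_0Z_1Z_2)
$$
be the norm of the first Tits construction. Use the monomials in
$\alpha,\beta$ as bases. After adjoining cube roots of the $x_i$, each $N_s$
becomes a form with constant coefficients in the $x^{w/3}Y_w$, for
$w\in\{0,1,2\}^s$. So its monomials have the required shape.

It is classical that $N_s$ is anisotropic if $N_{s-1}$ is anisotropic and
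does not represent $x_s$. This is clear for $s=1$. For $s=2$ it is the norm
criterion for cyclic algebras \cite[Section~4.7]{GS}, and for $s=3$ it is
Tits's criterion for division Albert algebras \cite{McCrimmon},
\cite[\S39]{KMRT}. When $\{x_1,\ldots,x_s\}\neq0$, both hypotheses hold by
induction and Lemma~\ref{lem:suspension}.
\end{proof}

\begin{proposition}\label{prop:ternary}
Let $\cha k\neq3$ and $2\leq B\leq D+1$. There is a polynomial of multidegree
at most $(e_1,\ldots,e_r;3)$, with $B$ last variables, which degenerates to a
reference scheme of dimension $a+B-1$.
\end{proposition}

\begin{proof}
Choose $J$ attaining $D$, and take the form of Lemma~\ref{lem:norms} with
parameters $(x_i)_{i\in J}$. Adjoin the other $x_i$ by
Lemma~\ref{lem:suspension}, with exponent $2$ if $i$ is alone in its block
and exponent $1$ otherwise. Write $|w|_j=\sum_{i\in A_j}w_i$, and keep only
the weights with $|w|_j\leq e_j$ for all $j$. We obtain a splitting form
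$\Psi$ whose weight set is a product $\cW=\prod_j\cW_j$ over the blocks.
Since $e_j\geq2$, it has $D$ elements. It contains the vector $\eta$ with
$\eta_i=2$ if $i$ is alone in its block and $\eta_i=1$ otherwise.

Take last variables $u$ and $y=(y_w)_{w\in\cW}$. Let $P$ be the vector with
entries $P_w=\prod_j\ell_{A_j}^{\lfloor(e_j-|w|_j)/3\rfloor}$. Write
$\Psi(y+\theta P)=\sum_{i=0}^3\theta^i\Psi_i$, and put
$$
f=\frac{\Psi(y+uP)-u\Psi(y+P)}{1-u}=\Psi_0-u\Psi_2-(u+u^2)\Psi_3 .
$$
As $\Psi_i$ has degree $3-i$ in $y$, the last degree of $f$ is at most three.
Both $y_w$ and $P_w$ have degree at most $(e_j-|w|_j)/3$ in the $j$th group.
By the shape of the monomials of $\Psi$, the degree of $f$ in that group is
at most $e_j$.

We apply Theorem~\ref{thm:criterion} with $m=3$, parameters $(x,u)$,
$\mu_w=x^w$, $\nu=\eta$ and $\lambda=ux_{[a]}$. At an essential point, put
$\|Y\|=\max_w|x^wY_w^3|$ and $\rho=|1-u|=\max(1,|u|)$.
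Lemmas~\ref{lem:suspension} and~\ref{lem:values}(2) give
$$
\rho|f|=\max\bigl(\|y+uP\|,\;|u|\,\|y+P\|\bigr).
$$
Now $(1-u)y=(y+uP)-u(y+P)$ and $(1-u)P=(y+P)-(y+uP)$. The ultrametric
inequality yields $\rho^3\|y\|\leq\rho^3|f|$ and
$\rho^3\|P\|\leq\rho^2|f|/|u|$. The first inequality is (i). The second reads
$$
|f|\geq\rho|u|\prod_jH_j,\qquad
H_j=\max_{w\in\cW_j}|x^w|\,M_{A_j}^{3\lfloor(e_j-|w|_j)/3\rfloor}.
$$
We compare the square of the right side with $|\lambda^3/x^\eta|$, factor by
factor.
\begin{itemize}
\item We have $\rho^2|u|^2\geq|u|^3$, with equality only if $|u|=1$.
\item If $A_j=\{i\}$, then $0,2\in\cW_j$. So
$H_j^2\geq\max(1,|x_i|^4)\geq|x_i|$, with equality only if $|x_i|=1$.
\item If $a_j\geq2$, write $a_j+1=3b+\sigma$ with $b\geq1$ and
$0\leq\sigma\leq2$. Arrange the numbers $1$ and $|x_i|$, $i\in A_j$, as
$\xi_1\geq\cdots\geq\xi_{a_j+1}$. Some $w\in\{0,1\}^{A_j}\subset\cW_j$ has
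$|w|_j\leq\sigma$ and $|x^w|=\xi_1\cdots\xi_\sigma$. Hence
$$
H_j\geq\xi_1\cdots\xi_\sigma\,\xi_1^{3b}\geq\xi_1\cdots\xi_{a_j+1}
=|x_{A_j}| .
$$
Equality forces all the $\xi_i$ to be equal, and hence equal to $1$.
\end{itemize}
This proves (ii). Keep $B-1$ of the $y_w$, including $y_\eta$, and set the
others to zero. The required polynomial is $\eps f-ux_{[a]}y_\eta$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

Let $n=\dim X$, and let $c$ be the codimension of $X$.

\begin{proof}[Proofs of Theorems~\ref{thm:cubic} and~\ref{thm:quadratic}
and Corollary~\ref{cor:rational}]
We have $\sum_id_{ij}\geq c+1$ for all $j$, so Lemma~\ref{lem:adjunction}
applies if $c\geq N$. If $c<N$, then $N\geq2$ and
$$
2r\leq(r-1)N+2\leq n+1=rN-c+1\leq rN .
$$
Thus Proposition~\ref{prop:equal} applies, and each of its groups has at most
$N$ variables. After permuting the factors if $r=2$, its polynomial fits $X$.
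Theorem~\ref{thm:transfer} gives both theorems.

A hypersurface of degree one in the $j$th factor is birational to the product
of $\PP^{N-1}$ with the other factors. Together with
Theorem~\ref{thm:quadratic}, this gives the corollary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Note that $B=\dim R-c+1$. Suppose that $B\leq2$, which includes the case
where $R$ is a point. On each factor of $R$, the degrees then sum to at least
$c+2>\dim R$. Since also $e_j>a_j$, Lemma~\ref{lem:adjunction} applies.

Now let $B\geq3$. In case (1), take the quartic of
Proposition~\ref{prop:quartic} in $n+1=a+B$ variables. Place $B$ of them,
including the two that were set aside, in $R$. Fill $Q$ with the others. The
degree in $\PP^{a_j}$ is at most $a_j+1\leq e_j$.

In cases (2) and (3), use Propositions~\ref{prop:binary}
and~\ref{prop:ternary}, respectively. Place the $j$th group in $\PP^{a_j}$
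and the last variables in $R$. There is room because $g\leq c-1$ gives
$B+g\leq\dim R$. The second equation, if present, uses the row in the
definition of $g$.

In every case the unused coordinates lie in $R$, where the other rows are
positive. So the system fits $X$, and Theorem~\ref{thm:transfer} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:quartic}]
If $n=1$, then $\sum_id_{ij}\geq c+3>N_j$ for all $j$, and
Lemma~\ref{lem:adjunction} applies. If $n\geq2$, the quartic of
Proposition~\ref{prop:quartic} fits $X$ for any placement of its variables,
and Theorem~\ref{thm:transfer} applies.
\end{proof}

\end{document}
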